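\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{statement}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\textbf{\large Lowering the upper bound for the Borsuk number in $\R^n$ to $2^{n-2}+2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $b(n)$ be the least number of parts of smaller diameter that suffices for every bounded set in $\R^n$. We prove that $b(n)\le 2^{n-2}+2$ for all $n\ge3$, without using a computer. For $n=4$ this recovers the recent bound $b(4)\le6$. In the next dimensions it gives $b(5)\le10$, $b(6)\le18$, $b(7)\le34$ and $b(8)\le66$, in place of the current records $12$, $31$, $45$ and $89$. We also show that the optimal number of five parts suffices for every finite set lying on a sphere in $\R^4$. Whether $b(4)=5$ remains open.
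\end{abstract}

\section{Introduction}

In 1933 K.~Borsuk~\cite{borsuk} asked whether $n+1$ parts of smaller diameter always suffice to partition a bounded set in $\R^n$. J.~Kahn and G.~Kalai~\cite{KK} showed that they do not when $n$ is large. Finite counterexamples lying on a sphere were later found in dimensions $65$ and $64$~\cite{Bondarenko,JB}, and a recent preprint~\cite{OpenAI} gives an infinite one in dimension $9$. This leaves the problem of estimating the number of parts that is actually needed.

\begin{definition}
The \emph{Borsuk number} $b(n)$ is the least $k$ such that every bounded subset of $\R^n$ of positive diameter is a union of $k$ sets of smaller diameter.
\end{definition}

For large $n$ the best upper bound is $(\sqrt{3/2}+o(1))^n$~\cite{Schramm,BL}, but it is of no help in small dimensions. The regular simplex gives $b(n)\ge n+1$, and equality holds for $n\le3$~\cite{borsuk,Perkal,Eggleston}. In the dimensions that follow, M.~Lassak's bound $b(n)\le2^{n-1}+1$~\cite{Lassak} stood from 1982 until 2026.

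A.~Tolmachev and V.~Voronov~\cite{TV} then lowered the bound in dimension four from $9$ to $8$. A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko~\cite{ABPR} lowered it to $7$. The bound $b(4)\le6$ was announced by Chalmers~\cite{Chalmers} and obtained independently by Tolmachev, whose paper contains the strongest estimates known to us.

\begin{theorem}[A.~Tolmachev~\cite{T}, 2026]
$b(4)\le6$, $b(5)\le12$, $b(6)\le31$, $b(7)\le45$, $b(8)\le89$.
\end{theorem}

The proofs in~\cite{TV,ABPR}, and those for $n=4,5$ in~\cite{T}, are computer-assisted. We give one geometric argument that works in all dimensions.

\begin{theorem}\label{thm:main}
For $n\ge3$, any set of unit diameter in $\R^n$ can be partitioned into $2^{n-2}+2$ parts of diameter less than $1$.
\end{theorem}

For $n=3$ and $n=4$ this yields the known bounds $4$ and $6$. For $n\ge5$ it is new. The slightly more general Theorem~\ref{thm:general} improves every bound tabulated in~\cite{T} for $5\le n\le19$; see Table~\ref{tab}.

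We do not prove that $b(4)=5$. We do reach five parts for the following class of sets.

\begin{theorem}\label{thm:sphere}
Any finite set of unit diameter lying on a sphere in $\R^4$ can be partitioned into $5$ parts of diameter less than $1$.
\end{theorem}

The regular simplex shows that $5$ is optimal. The case of spheres of radius greater than $1/\sqrt2$ is due to A.~Kupavskii~\cite{Kupavskii}. We treat the remaining radii, which include those of all circumscribed balls of sets of unit diameter.

As in~\cite{Lassak,T}, most parts in Theorem~\ref{thm:main} are cut out by cones over a covering of a sphere. In those papers the cones surround an axis through a contact point of the circumscribed ball. Here they surround a two-dimensional plane through a suitably chosen diameter of the set, which saves one dimension.

\section{Enclosing balls and coverings of the sphere}

Until Section~\ref{sec:finite}, $F\subset\R^n$ is a compact set of unit diameter, $n\ge3$, and $m=n-2$. A \emph{diameter} is a pair of points of $F$ at distance $1$. We write $D(x)$ for the set of points of $F$ at distance $1$ from $x$.

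\begin{definition}
A set is \emph{small} if it is compact and has diameter less than $1$.
\end{definition}

A compact subset of $F$ is small exactly when it contains no diameter. Every small set has an open neighbourhood whose closure is small.

\begin{theorem}[H.~Jung~\cite{Jung}, 1901]
The set $F$ lies in a ball of radius $R=\sqrt{n/(2n+2)}$.
\end{theorem}

\begin{definition}
A pair $(X,Y)$ of subsets of $\R^m$ is \emph{acute} if $\ip uw\ge0$ for all $u\in X$, $w\in Y$. Let $\kappa(m)$ be the least number of closed cones $A_j$, with apex $0$ and covering $\R^m$, such that every pair $(A_j,A_j)$ is acute.
\end{definition}

This number is called $K(m,0)$ in~\cite{T}. The orthants give $\kappa(m)\le2^m$, so Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:general}
$b(n)\le\kappa(n-2)+2$ for every $n\ge3$.
\end{theorem}

Fix such cones $A_1,\dots,A_N$ with $N=\kappa(m)$. We say that they are \emph{in general position} with respect to an acute pair $(X,Y)$ if no $A_j$ contains nonzero orthogonal vectors $u\in X$ and $w\in Y$.

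\begin{statement}\label{st:generic}
Let $(X,Y)$ be an acute pair. For almost every $g\in O(m)$, the cones $gA_1,\dots,gA_N$ are in general position with respect to $(X,Y)$.
\end{statement}

This is a variant of the familiar fact that randomly placed convex bodies touch with probability zero~\cite{SW}. A proof is given in Appendix~\ref{app}.

\section{Truncation by an extremal diameter}

We write points as $x=(s_x,t_x,v_x)\in\R\times\R\times\R^m$ and put $\sigma_x=\frac14-|x|^2$.

\begin{statement}\label{st:extremal}
There are a number $k\in(0,1)$, a positive continuous function $\mu$ on the compact set of ordered diameters, and Cartesian coordinates with the following properties. The points $p=(\frac12,0,0)$ and $q=(-\frac12,0,0)$ belong to $F$, and $\mu(p,q)\ge\mu(q,p)$. With $a_x=\sigma_x+kt_x$, every diameter $xy$ satisfies
\begin{equation}\label{eq:ext}
\mu(x,y)\,a_x+\mu(y,x)\,a_y\ge0 .
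\end{equation}
\end{statement}

\begin{proof}
Let $o$ be the centre of a Jung ball containing $F$. Since $R^2<\frac12$, we can choose $k$ with $2\sqrt2R-1<k<1$. Put $r^2=(1+k^2)/4$.

For a diameter $xy$ write $o=\frac{x+y}2+h(x-y)+\rho\nu$, where $\rho\ge0$ and $\nu$ is a unit vector orthogonal to $x-y$. We have $(\frac12+|h|)^2+\rho^2\le R^2$, so $|h|+\rho\le\sqrt2R-\frac12<\frac k2$. Therefore
\[
\mu(x,y)=\tfrac12-\tfrac\rho k+h,\qquad \mu(y,x)=\tfrac12-\tfrac\rho k-h
\]
defines a positive continuous function. The point $c'=\frac{x+y}2+\frac k2\nu$ is at distance $r$ from both $x$ and $y$, and
\begin{equation}\label{eq:bary}
o=\mu(x,y)\,x+\mu(y,x)\,y+\tfrac{2\rho}k\,c' ,
\end{equation}
where the three coefficients sum to $1$.

The points that are at distance $r$ from both ends of some diameter form a compact set. Let $c$ be a point of this set nearest to $o$. Let $pq$ be a corresponding diameter, labelled so that $\mu(p,q)\ge\mu(q,p)$. Choose coordinates in which $p,q$ are as stated and $c=(0,\frac k2,0)$. Then $a_x=r^2-|x-c|^2$. By~\eqref{eq:bary}, the function
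\[
\zeta\mapsto\mu(x,y)|\zeta-x|^2+\mu(y,x)|\zeta-y|^2+\tfrac{2\rho}k|\zeta-c'|^2-|\zeta-o|^2
\]
is constant. Comparing its values at $c$ and $c'$ gives
\[
\mu(x,y)a_x+\mu(y,x)a_y=\tfrac{2\rho}k|c-c'|^2+|c'-o|^2-|c-o|^2\ge0.\qedhere
\]
\end{proof}

We keep these coordinates. The functions
\[
z_1(x)=1-|x-p|^2=\tfrac12+\sigma_x+s_x,\qquad z_2(x)=1-|x-q|^2=\tfrac12+\sigma_x-s_x
\]
take values in $[0,1]$ on $F$. Direct expansion gives
\begin{gather}
1-|x-y|^2=\Phi(x,y)+2\ip{v_x}{v_y},\label{eq:main}\\
\Phi(x,y):=z_1(x)z_1(y)+z_2(x)z_2(y)+2t_xt_y-2\sigma_x\sigma_y .\notag
\end{gather}
So if $xy$ is a diameter and $v_x,v_y$ lie in the same cone $A_j$, then $\Phi(x,y)\le0$. Such diameters will be confined by the compact sets
\begin{align*}
T&=\{x\in F: t_x\le\max(0,-\sigma_x)\}, & S&=\{x\in F:t_x=\sigma_x=0\},\\
E&=\{x\in T:a_x\le0\}, & C&=\{x\in T:a_x\ge0\}.
\end{align*}
Thus $T=E\cup C$ and $p,q\in S\subset E\cap C$. A point of $T$ with $t_x>0$ has $a_x<0$. Hence
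\begin{equation}\label{eq:cap}
0\le-kt_y\le\sigma_y\qquad\text{for }y\in C.
\end{equation}

\begin{statement}\label{st:basic}
\begin{enumerate}
\item[(a)] A diameter $xy$ with $\Phi(x,y)\le0$ has an end in $T$.
\item[(b)] A diameter contained in $E$ or in $C$ has the form $\{y,-y\}\subset S$.
\item[(c)] Let $x\in D(p)$ and $\varepsilon=-\sigma_x$. Then $0\le\varepsilon\le\frac12$, $z_2(x)=1-2\varepsilon$, $t_x\ge0$ and $t_x^2+|v_x|^2=2\varepsilon-\varepsilon^2$. The same holds for $x\in D(q)$, with $z_1$ in place of $z_2$.
\end{enumerate}
\end{statement}

\begin{proof}
Every diameter satisfies $|x|^2+|y|^2\ge\frac12$, that is,
\begin{equation}\label{eq:sigma}
\sigma_x+\sigma_y\le0,
\end{equation}
with equality only if $y=-x$.

(a) Suppose $x,y\notin T$, so that $t_x>\max(0,-\sigma_x)$ and likewise for $y$. By~\eqref{eq:sigma}, $\sigma_x$ and $\sigma_y$ are not both positive. Hence $t_xt_y>\sigma_x\sigma_y$, and $\Phi(x,y)>0$.

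(b) If $x,y\in E$, then $a_x=a_y=0$ by~\eqref{eq:ext}, so $x,y\in C$. If $x,y\in C$, then~\eqref{eq:cap} and~\eqref{eq:sigma} give $x,y\in S$ and $y=-x$.

(c) From $z_1(x)=0$ we get $s_x=\varepsilon-\frac12$ and $z_2(x)=1-2\varepsilon\in[0,1]$. Then $t_x^2+|v_x|^2=\frac14+\varepsilon-s_x^2=2\varepsilon-\varepsilon^2$. Inequality~\eqref{eq:ext} for the diameter $px$ gives $a_x\ge0$, so $kt_x\ge\varepsilon\ge0$. The case of $q$ is the same.
\end{proof}

The point $e=(0,\frac{\sqrt3}2,0)$, which forms a unit triangle with $p$ and $q$, needs separate attention when it belongs to $F$. Put
\[
z_3(x)=1-|x-e|^2=\sigma_x+\sqrt3\,t_x,\qquad
\omega_x=z_1(x)+z_2(x)+z_3(x)-1=2\sigma_x+z_3(x).
\]
Another direct expansion gives
\begin{equation}\label{eq:triangle}
\Phi(x,y)=\sum_{i=1}^3z_i(x)z_i(y)-\tfrac13\,\omega_x\omega_y .
\end{equation}
We call $F$ \emph{exceptional} if $e\in F$ and some unit vector $d\in\R^m$ satisfies $\ip d{v_y}\ge0$ for all $y\in D(e)$.

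\begin{statement}\label{st:apex}
Suppose $e\in F$.
\begin{enumerate}
\item[(a)] If $x\in F$, $\omega_x>0$ and $y\in F\setminus\{p,q,e\}$, then $\Phi(x,y)>0$.
\item[(b)] If $F$ is not exceptional, then $\omega_x>0$ for all $x\in F\setminus\{e\}$ close enough to $e$.
\end{enumerate}
\end{statement}

\begin{proof}
(a) Let $\alpha_1\le\alpha_2\le\alpha_3$ and $\beta_1\le\beta_2\le\beta_3$ be the numbers $z_i(x)$ and $z_i(y)$ in increasing order. They lie in $[0,1]$, so $\alpha_1+\alpha_2\ge\omega_x$ and $\beta_1+\beta_2\ge\omega_y$. By the rearrangement inequality,
\begin{align*}
\sum_iz_i(x)z_i(y)&\ge\alpha_1\beta_3+\alpha_2\beta_2+\alpha_3\beta_1\\
&\ge(\alpha_1+\alpha_2)(\beta_1+\beta_2)-\alpha_1\beta_1\ge\tfrac34(\alpha_1+\alpha_2)(\beta_1+\beta_2).
\end{align*}
If $\beta_1+\beta_2>0$, this exceeds $\frac13\omega_x\omega_y$. Otherwise $\omega_y=\beta_3-1$, which is negative because $y\ne p,q,e$. In both cases~\eqref{eq:triangle} is positive.

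(b) Suppose that $x\to e$ along a sequence in $F\setminus\{e\}$ with $\omega_x\le0$, and put $\delta=|x-e|$. Since $\omega_x=z_1(x)+z_2(x)-\delta^2$, the numbers $z_1(x)$, $z_2(x)$, $\omega_x$ are $O(\delta^2)$. Hence so are $s_x$, $\sigma_x+\frac12$ and $t_x-\frac{\sqrt3}2$. Along a subsequence, $v_x/\delta$ therefore tends to a unit vector $d$. For $y\in D(e)$ we have $z_3(y)=0$, so $\Phi(x,y)=O(\delta^2)$ by~\eqref{eq:triangle}. The left side of~\eqref{eq:main} is nonnegative, so $\ip d{v_y}\ge0$. Thus $F$ is exceptional.
\end{proof}

\section{Construction of the partition}

In this section we prove Theorem~\ref{thm:general} by covering $F$ with $N+2$ small sets. The idea is to use $E$, $C$ and the $N$ sets cut out by the cones. By Proposition~\ref{st:basic}, the only obstacles are diameters lying in $S$. The work consists in separating their ends so that all the diameter inequalities become strict.

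\subsection{Applying a random rotation}

Consider two pairs of subsets of $\R^m$:
\begin{enumerate}
\item[(G1)] $X=\{v_x:x\in D(p)\cap D(q)\}$ and $Y=\{v_y:y\in S\}$;
\item[(G2)] $X=\{v_x:x\in D(p)\}$ and $Y=\{d:\ip du\ge0\text{ for all }u\in X\}$.
\end{enumerate}
The first pair is acute by~\eqref{eq:main}, because $\Phi(x,y)=0$ for such $x,y$. The second is acute by definition. Using Proposition~\ref{st:generic}, we rotate the cones into general position with respect to both pairs.

If $F$ is exceptional, with vector $d$, we also require that
\begin{equation}\label{eq:A1}
\ip du<0\qquad\text{for all }u\in A_1\setminus\{0\}.
\end{equation}
This is possible for the following reason. The unit vectors of $A_1$ have nonnegative inner products, so their convex hull is a compact set that misses $0$. Hence~\eqref{eq:A1} holds for a nonempty open set of elements of $O(m)$.

Put $F_j=\{x\in F:v_x\in A_j\}$. We call a diameter \emph{bad} if it is contained in one of the sets
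\[
F_1,\quad F_2\setminus\{e\},\quad\dots,\quad F_N\setminus\{e\}.
\]
A bad diameter $xy$ has $\Phi(x,y)\le0$, and so it has an end in $T$.

\begin{lemma}\label{lem:base}
If $xy$ is bad and $y\in S\setminus\{p,q\}$, then $x=e$, and consequently $y\in F_1$.
\end{lemma}

\begin{proof}
We have $v_y\ne0$ and $z_1(y),z_2(y)>0$. Since $\Phi(x,y)=z_1(x)z_1(y)+z_2(x)z_2(y)\le0$, it follows that $x\in D(p)\cap D(q)$ and $\Phi(x,y)=0$. By~\eqref{eq:main}, $\ip{v_x}{v_y}=0$. General position for (G1) forces $v_x=0$, and then $x=e$ by Proposition~\ref{st:basic}(c).
\end{proof}

\subsection{Exceptional sets}

Let $F$ be exceptional, and put $\Gamma=\{y\in D(e):v_y=0\}$. By~\eqref{eq:A1}, $D(e)\cap F_1\subset\Gamma$. The set $\Gamma$ lies on the short arc $pq$ of the unit circle about $e$. So a point $y\in\Gamma\setminus\{p,q\}$ has $|y|<\frac12$ and $\omega_y=2\sigma_y>0$. By~\eqref{eq:main} and Proposition~\ref{st:apex}(a), such a point has $D(y)=\{e\}$.

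We make the following choices in order. The sets $U_p,U_q,U_e$ are open balls of radius at most $\frac14$ about $p,q,e$.
\begin{enumerate}
\item Let $U_p$ have radius $\frac14$. By Proposition~\ref{st:basic}(b), $D(q)\cap E=\{p\}$. By compactness we can choose $U_q$ so that no diameter joins $\overline U_q$ to $E\setminus U_p$.
\item The set $V_2=(\Gamma\setminus U_q)\cup(F\cap\overline U_p)$ is small. Let $O_2$ be an open neighbourhood of $V_2$ with small closure.
\item We have $D(e)\cap F_1\subset O_2\cup U_q$. So we can choose $U_e$ so that no diameter joins $\overline U_e$ to $F_1\setminus(O_2\cup U_q)$.
\item Put $F'=F\setminus(O_2\cup U_q\cup U_e)$. Let $W$ be the set of points of $E$ that are ends of bad diameters contained in $F'$. This set is compact, and it misses $S$ by Lemma~\ref{lem:base}. By Proposition~\ref{st:basic}(b) and step~1, the set $V_1=W\cup(F\cap\overline U_q)$ is small. Let $O_1$ be an open neighbourhood of $V_1$ with small closure.
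\end{enumerate}

The set $F''=F'\setminus O_1$ contains no bad diameter. Indeed, such a diameter $xy$ would have an end $x\in T\setminus E$. Then $a_x>0$ and $t_x\le0$, so $\sigma_x>0$ and $\omega_x>0$. Since $y\ne p,q,e$, this contradicts Proposition~\ref{st:apex}(a). Therefore
\[
\overline O_1,\quad\overline O_2,\quad(F_1\cap F'')\cup(F\cap\overline U_e),\quad F_2\cap F'',\ \dots,\ F_N\cap F''
\]
are $N+2$ small sets covering $F$.

\subsection{Bad diameters of a non-exceptional set}

From now on $F$ is not exceptional. Let $W$ be the set of points of $T$ that are ends of bad diameters. Every bad diameter meets $W$.

\begin{lemma}\label{lem:W}
The set $W$ is compact. The only diameter contained in $W\cap E$ or in $W\cap C$ is $pq$.
\end{lemma}

\begin{proof}
For compactness it suffices to show that a limit of bad diameters is bad. This is clear unless the diameters $x_iy_i$ lie in $F_j\setminus\{e\}$ with $j\ge2$ and, say, $y_i\to e$. In that case Proposition~\ref{st:apex} gives $x_i\in\{p,q\}$ for large $i$. The limit is then $pe$ or $qe$, and it lies in $F_1$.

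Any other diameter in $W\cap E$ or $W\cap C$ would have the form $\{y,-y\}\subset S$ with $v_y\ne0$. By Lemma~\ref{lem:base}, both $v_y$ and $-v_y$ would lie in $A_1$, which is impossible.
\end{proof}

We want to cover $W$ by two small sets. We shall move a neighbourhood of $p$ into $C$ and a neighbourhood of $q$ into $E$. The following diameters could prevent this.

\begin{definition}
An ordered diameter $(x,y)\ne(p,q)$ is \emph{mixed} if $x\in W\cap E$ and $y\in W\cap C$. For such a diameter we write $\xi=|x-p|$ and $\eta=|y-q|$.
\end{definition}

We use the identities
\begin{gather}
z_2(x)=2\sigma_x+|x-p|^2,\qquad z_1(y)=2\sigma_y+|y-q|^2,\label{eq:z}\\
1-|x-y|^2=z_2(x)+z_1(y)+2\ip{x-p}{y-q},\label{eq:star}
\end{gather}
which hold for all $x,y\in\R^n$.

\begin{lemma}\label{lem:est}
There is $M\ge1$ such that every mixed diameter satisfies
\[
0\le\sigma_y\le-\sigma_x\le M\sigma_y,\qquad|t_x|\le M|\sigma_x|,\qquad0<\eta/2\le\xi\le M\eta .
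\]
If $\xi<1$, then $\sigma_x\ne0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cap} and~\eqref{eq:sigma}, $0\le\sigma_y\le-\sigma_x$. Since $x\in T$, we have $t_x\le|\sigma_x|$. Let $\lambda$ be an upper bound for the ratio of two values of $\mu$. By~\eqref{eq:ext},
\[
|\sigma_x|-kt_x=-a_x\le\lambda a_y\le\lambda\sigma_y\le\lambda|\sigma_x| .
\]
This gives $(1-k)|\sigma_x|\le\lambda\sigma_y$ and $-kt_x\le\lambda|\sigma_x|$. So the first two assertions hold with some constant $M_0\ge1$.

By~\eqref{eq:star}, $z_2(x)+z_1(y)\le2\xi\eta$. Now~\eqref{eq:z} gives $\eta^2\le z_1(y)\le2\xi\eta$ and
\[
\xi^2=z_2(x)+2|\sigma_x|\le M_0\bigl(z_2(x)+z_1(y)\bigr)\le2M_0\xi\eta .
\]
As $\xi$ and $\eta$ are not both zero, the third assertion follows with $M=2M_0$.

Finally, if $\sigma_x=0$, then $x,y\in S\subset E$. Lemma~\ref{lem:W} gives $(x,y)=(q,p)$, so $\xi=1$.
\end{proof}

\subsection{A gap in the scales}

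\begin{lemma}\label{lem:flat}
Along any sequence of mixed diameters with $\xi\to0$ we have $z_2(x)/\xi^2\to0$.
\end{lemma}

\begin{proof}
Suppose instead that $z_2(x)\ge c_0\xi^2$ along such a sequence, with $c_0>0$. We pass to subsequences freely and omit indices.

By Lemma~\ref{lem:est}, $y\to q$ and $\sigma_x<0<\sigma_y$. Since $\xi^2=z_2(x)+2|\sigma_x|$, the numbers $z_2(x)$, $\sigma_x$, $t_x$ and $\frac12-s_x=\frac12(\xi^2+z_2(x))$ are $O(\xi^2)$. We may therefore assume that
\[
v_x/\xi\to d,\quad|d|=1,\qquad t_x/|\sigma_x|\to\tau,\qquad-t_y/\sigma_y\to\tau'.
\]
Here $\tau\le1$, and $0\le\tau'\le1/k$ by~\eqref{eq:cap}. Since $x,y\in W$, there are bad diameters $xx^*$ and $yy^*$. We may assume that $x^*\to\bar x\in D(p)$ and $y^*\to\bar y\in D(q)$. We may also assume that $x$ and $x^*$ lie in a fixed set $F_j$. Put $\varepsilon=-\sigma_{\bar x}$ and $\varepsilon'=-\sigma_{\bar y}$.

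\emph{Step 1: $v_{\bar x}=0$.} For any $u\in D(p)$ we have $z_1(u)=0$, so $\Phi(x,u)=O(\xi^2)$. By~\eqref{eq:main}, $\ip d{v_u}\ge0$. On the other hand,
\[
2\ip{v_x}{v_{x^*}}=-\Phi(x,x^*)\le-2t_xt_{x^*}+2\sigma_x\sigma_{x^*}=O(\xi^2).
\]
Hence $\ip d{v_{\bar x}}=0$. Both $d$ and $v_{\bar x}$ lie in $A_j$, so general position for (G2) gives $v_{\bar x}=0$. By Proposition~\ref{st:basic}(c), $t_{\bar x}=\sqrt{2\varepsilon-\varepsilon^2}$.

\emph{Step 2: $\varepsilon<\frac12$.} Otherwise $\bar x=e$, so $e\in F$. Since $x\ne p,q,e$ and $\Phi(x,x^*)\le0$, Proposition~\ref{st:apex} shows that eventually $x^*=e$. Hence $x\in F_1$.

Next, $\omega_y\ge2\sigma_y>0$, so $y^*\in\{p,q,e\}$ by Proposition~\ref{st:apex}(a). As $|y|<\frac12$, only $y^*=e$ is possible, and so $y\in F_1$. Thus $xy$ is bad and $\Phi(x,y)\le0$. This contradicts Proposition~\ref{st:apex}(a), because $\omega_y>0$ and $x\ne p,q,e$.

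\emph{Step 3: $\tau<1/\sqrt3\le\tau'$.} In the inequality $\Phi(x,x^*)\le0$, drop the term $z_1(x)z_1(x^*)$ and divide by $2|\sigma_x|$. Since $z_2(x)\ge2c_0|\sigma_x|$, the limit gives
\[
c_0(1-2\varepsilon)+\tau\sqrt{2\varepsilon-\varepsilon^2}\le\varepsilon .
\]
Hence $\varepsilon>0$ and $\tau\le\sqrt{\varepsilon/(2-\varepsilon)}<1/\sqrt3$.

In the inequality $\Phi(y,y^*)\le0$, drop the term $z_2(y)z_2(y^*)$ and divide by $2\sigma_y$. Since $z_1(y)\ge2\sigma_y$, the limit gives
\[
(1-2\varepsilon')-\tau't_{\bar y}+\varepsilon'\le0 .
\]
As $\varepsilon'\le\frac12$ and $t_{\bar y}\le\frac{\sqrt3}2$, we obtain $\tau'\ge1/\sqrt3$.

\emph{Step 4.} Divide~\eqref{eq:ext} by $|\sigma_x|$, and use $a_y\ge0$ and $\sigma_y\le|\sigma_x|$. In the limit,
\[
\mu(p,q)(1-k\tau)\le\mu(q,p)(1-k\tau').
\]
But $\mu(p,q)\ge\mu(q,p)>0$, and $1-k\tau>1-k\tau'\ge0$ by Step~3. This is a contradiction.
\end{proof}

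\begin{lemma}\label{lem:gap}
There is $\gamma\in(0,\frac12)$ such that every mixed diameter has either $\xi,\eta<\gamma$ or $\xi,\eta>\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est}, it suffices to find $\gamma\in(0,\frac12)$ such that no mixed diameter has $\xi\in[\gamma/2,M\gamma]$. Suppose there is no such $\gamma$.

Choose $L$ so that among any $L+1$ unit vectors of $\R^n$ some two are at distance at most $1/(4M)$. Given $\gamma\in(0,\frac12)$, put $\gamma_i=\gamma(16M^2)^{-i}$ for $0\le i\le L$. Take mixed diameters $(x_i,y_i)$ with $\xi_i\in[\gamma_i/2,M\gamma_i]$. Then $8M\le\xi_i/\xi_{i+1}\le32M^3$. The unit vectors $u_i=(x_i-p)/\xi_i$ satisfy $|u_i-u_j|\le1/(4M)$ for some $i<j$.

By~\eqref{eq:z} and~\eqref{eq:star},
\[
\eta_j^2\le z_1(y_j)\le-2\xi_j\ip{u_j}{y_j-q}\le2\xi_j\eta_j .
\]
So $\ip{u_j}{y_j-q}\le-\eta_j/(2M)$, and therefore $\ip{u_i}{y_j-q}\le-\eta_j/(4M)$. Applying~\eqref{eq:star} to the points $x_i,y_j\in F$, we get
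\[
0\le z_2(x_i)+2\xi_j\eta_j-\frac{\xi_i\eta_j}{2M}\le z_2(x_i)-\frac{\xi_i\eta_j}{4M}.
\]
Hence
\[
\frac{z_2(x_i)}{\xi_i^2}\ge\frac{\xi_j}{4M^2\xi_i}\ge\frac1{4M^2(32M^3)^L}.
\]
The right side does not depend on $\gamma$. Letting $\gamma\to0$ contradicts Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Completing the partition}

With $\gamma$ from Lemma~\ref{lem:gap}, put
\begin{align*}
V_1&=\{x\in W\cap E:|x-p|\ge\gamma\}\cup\{y\in W:|y-q|\le\gamma\},\\
V_2&=\{y\in W\cap C:|y-q|\ge\gamma\}\cup\{x\in W:|x-p|\le\gamma\}.
\end{align*}
These compact sets cover $W$. Neither of the two pieces of $V_1$ contains a diameter, by Lemma~\ref{lem:W} and because $\gamma<\frac12$. Suppose a diameter joins a point $x$ of the first piece to a point $y$ of the second. By Lemma~\ref{lem:W}, $y\notin E$. So $(x,y)$ is mixed with $\eta\le\gamma\le\xi$, contrary to Lemma~\ref{lem:gap}. Thus $V_1$ is small. The same argument shows that $V_2$ is small.

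Let $O_1,O_2$ be open neighbourhoods of $V_1,V_2$ with small closures. The compact set $F'=F\setminus(O_1\cup O_2)$ contains no bad diameter.

If $e\notin F'$, then $\overline O_1$, $\overline O_2$ and the sets $F_j\cap F'$ are small and cover $F$. If $e\in F'$, then $e$ belongs to the small set $F_1\cap F'$. Choose an open ball $U_e$ about $e$ such that $(F_1\cap F')\cup\overline U_e$ is still small. Use this set together with $\overline O_1$, $\overline O_2$ and $(F_j\cap F')\setminus U_e$ for $j\ge2$.

In all cases $F$ is covered by $N+2$ small sets. Every bounded set of positive diameter can be rescaled and replaced by its closure, so Theorems~\ref{thm:general} and~\ref{thm:main} are proved.\qed

\section{Finite sets on a sphere in $\R^4$}\label{sec:finite}

Let $F\subset\R^4$ be a finite set of unit diameter on the sphere $|x|=\varrho$. Its \emph{diameter graph} has vertex set $F$, and its edges are the diameters. We must colour this graph with five colours.

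If $\varrho>1/\sqrt2$, four colours suffice by Kupavskii's theorem~\cite{Kupavskii}. So let $\varrho\le1/\sqrt2$. The unit vectors $\hat x=(\sqrt2\,x,\sqrt{1-2\varrho^2})\in\R^5$ satisfy
\[
\ip{\hat x}{\hat y}=1-|x-y|^2\ge0\qquad(x,y\in F),
\]
with equality exactly on the edges.

The next proposition is a four-dimensional counterpart of V.~Dol'nikov's theorem~\cite{Dolnikov} that two odd cycles of a diameter graph in $\R^3$ share a vertex. The passage from an odd cycle to a circle with an involution is standard in topological graph colouring; see~\cite{Matousek}.

\begin{statement}\label{st:cycles}
For any two odd cycles of the diameter graph, the convex cones generated by their vectors $\hat x$ have a nonzero vector in common.
\end{statement}

\begin{proof}
Let $X_j$, $j\in\mathbb Z/l\mathbb Z$, be the vectors of the first cycle in cyclic order, with $l$ odd. Define a piecewise linear map $f$ on $\R/2l\mathbb Z$ by $f(2i-1)=f(2i)=X_{2i}$. On each interval between consecutive integers, one of $f(\theta)$ and $f(\theta+l)$ stays at some $X_j$, while the other moves from $X_{j-1}$ to $X_{j+1}$. After identifying $\R/2l\mathbb Z$ with $S^1$, we obtain a nowhere vanishing continuous map with $f(\theta)\perp f(-\theta)$.

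For $\alpha=(\lambda\theta,h)\in\R^2\times\R$, where $\lambda\ge0$ and $\theta\in S^1$, put
\[
P(\alpha)=\min\{\lambda,(\lambda+h)_+\}\,f(\theta)+(h-\lambda)_+X_0 .
\]
This is a continuous map into the first cone. The vectors $P(\alpha)$ and $P(-\alpha)$ are orthogonal: for $|h|\le\lambda$ they are multiples of $f(\theta)$ and $f(-\theta)$, and otherwise one of them is zero. They vanish together only for $\alpha=0$. Define $Q$ in the same way for the second cycle.

By the Borsuk--Ulam theorem, the odd map
\[
S^5\to\R^5,\qquad(\alpha,\beta)\mapsto P(\alpha)-P(-\alpha)-Q(\beta)+Q(-\beta),
\]
has a zero. At this zero put $X=P(\alpha)$, $Y=P(-\alpha)$, $X'=Q(\beta)$, $Y'=Q(-\beta)$. Then $X-X'=Y-Y'$, so
\[
|X-X'|^2=\ip{X-X'}{Y-Y'}=-\ip X{Y'}-\ip{X'}Y\le0 .
\]
Hence $X=X'$ and $Y=Y'$, and these vectors are not both zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The vector $w=\sum_{x\in F}\hat x$ satisfies $\ip w{\hat x}\ge1$ for all $x\in F$. For a generic $u\in\R^5$, the numbers $\varphi(x)=\ip u{\hat x}/\ip w{\hat x}$ are distinct. We may assume that the diameter graph is not bipartite. Let $x_0$ be the point with the least value of $\varphi$ such that $\{x:\varphi(x)\le\varphi(x_0)\}$ contains an odd cycle.

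The set $\{\varphi<\varphi(x_0)\}$ is bipartite by the choice of $x_0$. The linear functional $\ip{u-\varphi(x_0)w}{\cdot}$ is nonpositive on the vectors of the odd cycle just found. It is positive on the vectors $\hat x$ with $\varphi(x)>\varphi(x_0)$. By Proposition~\ref{st:cycles}, the set $\{\varphi>\varphi(x_0)\}$ contains no odd cycle, so it is bipartite too. We use two colours on each of these two sets and a fifth colour for $x_0$.
\end{proof}

\section{Results}

Table~\ref{tab} lists the bounds given by Theorem~\ref{thm:general}. For $n\le8$ we use only $\kappa(m)\le2^m$. For $n\ge9$ we also use three facts proved in~\cite{T}:
\[
\kappa(7)\le88,\qquad\kappa(8)\le156,\qquad\kappa(m+m')\le\kappa(m)\kappa(m').
\]
They give $b(n)\le88^i\,156^j\,2^l+2$ whenever $n-2=7i+8j+l$ with integers $i,j,l\ge0$. Even without them, the bound $2^{n-2}+2$ is smaller than the previous one for $5\le n\le14$.

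\begin{table}[ht]
\centering
\caption{Upper bounds for $b(n)$.}\label{tab}
\begin{tabular}{|r|r|r||r|r|r|}
\hline
$n$ & \cite{T} & Theorem~\ref{thm:general} & $n$ & \cite{T} & Theorem~\ref{thm:general}\\
\hline\hline
4 & 6 & 6 & 12 & 1245 & \textbf{626}\\
5 & 12 & \textbf{10} & 13 & 2313 & \textbf{1250}\\
6 & 31 & \textbf{18} & 14 & 4977 & \textbf{2498}\\
7 & 45 & \textbf{34} & 15 & 7745 & \textbf{4994}\\
8 & 89 & \textbf{66} & 16 & 13729 & \textbf{7746}\\
9 & 157 & \textbf{90} & 17 & 24337 & \textbf{13730}\\
10 & 289 & \textbf{158} & 18 & 48673 & \textbf{24338}\\
11 & 625 & \textbf{314} & 19 & 97345 & \textbf{48674}\\
\hline
\end{tabular}
\end{table}

For fixed $n$, the diameters of the parts can be bounded by a constant less than $1$ that does not depend on $F$. This follows from the Blaschke selection theorem, since neighbourhoods of the parts of $F$ cover every set close to $F$. Our proof gives no numerical value for this constant.

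\section{Conclusion}

In dimension four the gap $5\le b(4)\le6$ remains. By Theorem~\ref{thm:sphere}, a set that needs six parts is either infinite or does not lie on a sphere.

The proof of that theorem does not extend directly to arbitrary finite sets, because two odd cycles in $\R^4$ can be separated by a hyperplane. For an example, let $x_1,x_2,x_3$ be unit vectors with pairwise inner products $\frac12$, and let $\nu$ be a unit vector orthogonal to them. Put
\[
w=\frac{8x_1+x_2+x_3}{10},\qquad y_\pm=\frac{\sqrt3}2\,\frac w{|w|}\pm\frac\nu2 .
\]
Then $|w|^2=0.83$ and $\ip{x_i}w\ge0.55$, so $\ip{x_i}{y_\pm}>\frac12$. The unit triangles $x_1x_2x_3$ and $0\,y_+y_-$ thus form a set of unit diameter. The linear functional equal to $1$ at each $x_i$ and to $0$ at $\nu$ is less than $1$ on the second triangle. It would be interesting to know whether a better choice of the separating surface leads to $b(4)=5$.

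\begin{thebibliography}{99}

\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak, D.~Radchenko. Borsuk number in four dimensions is at most seven. arXiv:2610.39078, 2026.

\bibitem{Bondarenko} A.~Bondarenko. On Borsuk's conjecture for two-distance sets. \emph{Discrete Comput. Geom.} 51 (2014), 509--515.

\bibitem{borsuk} K.~Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are. \emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{BL} J.~Bourgain, J.~Lindenstrauss. On covering a set in $\R^N$ by balls of the same diameter. \emph{Lecture Notes in Math.} 1469 (1991), 138--144.

\bibitem{Chalmers} Chalmers. Preprint of 4 November 2026, cited after~\cite{T}.

\bibitem{Dolnikov} V.~L.~Dol'nikov. Some properties of graphs of diameters. \emph{Discrete Comput. Geom.} 24 (2000), 293--299.

\bibitem{Eggleston} H.~G.~Eggleston. Covering a three-dimensional set with sets of smaller diameter. \emph{J. London Math. Soc.} 30 (1955), 11--24.

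\bibitem{JB} T.~Jenrich, A.~E.~Brouwer. A 64-dimensional counterexample to Borsuk's conjecture. \emph{Electron. J. Combin.} 21 (2014), P4.29.

\bibitem{Jung} H.~Jung. \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst. \emph{J. Reine Angew. Math.} 123 (1901), 241--257.

\bibitem{KK} J.~Kahn, G.~Kalai. A counterexample to Borsuk's conjecture. \emph{Bull. Amer. Math. Soc.} 29 (1993), 60--62.

\bibitem{Kupavskii} A.~Kupavskii. Diameter graphs in $\R^4$. \emph{Discrete Comput. Geom.} 51 (2014), 842--858.

\bibitem{Lassak} M.~Lassak. An estimate concerning Borsuk partition problem. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 30 (1982), 449--451.

\bibitem{Matousek} J.~Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{OpenAI} OpenAI. A nine-dimensional counterexample to Borsuk's covering assertion. Preprint, 2026.

\bibitem{Perkal} J.~Perkal. Sur la subdivision des ensembles en parties de diam\`etre inf\'erieur. \emph{Colloq. Math.} 1 (1947), 45.

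\bibitem{SW} R.~Schneider, W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{Schramm} O.~Schramm. Illuminating sets of constant width. \emph{Mathematika} 35 (1988), 180--189.

\bibitem{T} A.~Tolmachev. Novel upper bounds for Borsuk numbers from contact points and spherical partitions. arXiv:2611.16775, 2026.

\bibitem{TV} A.~Tolmachev, V.~Voronov. Reducing the upper bound for the Borsuk number in $\R^4$ to 8. arXiv:2605.19068, 2026.

\end{thebibliography}

\appendix

\section{General position of cones in $\R^m$}\label{app}

We prove Proposition~\ref{st:generic}. For $m=1$ there are no nonzero orthogonal vectors, so let $m\ge2$. For an acute pair $(X,Y)$, put
\[
\mathcal P(X,Y)=\bigl\{(u/|u|,\,w/|w|):u\in X\setminus\{0\},\ w\in Y\setminus\{0\},\ u\perp w\bigr\}.
\]
This is a subset of the manifold of orthonormal pairs in $\R^m$. That manifold has dimension $2m-3$, and $O(m)$ acts on it transitively.

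For $(u,w)\in\mathcal P(X,Y)$ and $\theta\in[\pi/6,\pi/3]$, consider the point $y=u\cos\theta-w\sin\theta\in S^{m-1}$. Let $y'$ come from another triple $(u',w',\theta')$. Since $\ip u{w'}\ge0$ and $\ip{u'}w\ge0$,
\begin{align*}
|y-y'|^2&\ge|u\cos\theta-u'\cos\theta'|^2+|w\sin\theta-w'\sin\theta'|^2\\
&\ge\tfrac14\bigl(|u-u'|^2+|w-w'|^2+|\theta-\theta'|^2\bigr).
\end{align*}
So a $\delta$-separated set of $J$ points in $\mathcal P(X,Y)$ produces at least $J/(2\delta)$ points of $S^{m-1}$ that are $\delta/2$-separated. It follows that $J=O(\delta^{-(m-2)})$. Hence $\mathcal P(X,Y)$ has a $\delta$-net of this size, and so does each $\mathcal P(A_j,A_j)$.

Suppose the cones $gA_j$ are not in general position. Then $g\mathcal P(A_j,A_j)$ meets $\mathcal P(X,Y)$ for some $j$. So $g$ takes a point of the net for $A_j$ to within $2\delta$ of a point of the net for $(X,Y)$. For two given points this happens with Haar probability $O(\delta^{2m-3})$. The set of such $g$ therefore has outer measure
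\[
O\bigl(\delta^{-2(m-2)}\,\delta^{2m-3}\bigr)=O(\delta).
\]
Letting $\delta\to0$ completes the proof.\qed

\end{document}
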